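\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\po}{{\hspace*{-1ex}}{\bf .  }}
\def\<{\langle}
\def\>{\rangle}
\def\n{\nabla}
\def\nap{\nabla^\perp}
\def\a{\alpha}
\def\be{\begin{equation} }
\def\ee{\end{equation} }
\def\proof{\noindent{\it Proof:  }}
\def\qed{\ifhmode\unskip\nobreak\fi\ifmmode\ifinner
\else\hskip5 pt \fi\fi\hbox{\hskip5 pt \vrule width4 pt
height6 pt  depth1.5 pt \hskip 1pt }}

\begin{document}

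\title{The fundamental group of a conformally flat\\ submanifold with flat normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the conformal holonomy of a conformally flat submanifold with
flat normal bundle is trivial on every loop that dies in all torsion-free
nilpotent quotients of the fundamental group. Nothing is assumed about the
codimension or the principal normals. It follows that a compact submanifold
of this kind is conformally a sphere, a Hopf manifold or a flat torus, unless
its fundamental group has torsion-free nilpotent quotients of arbitrarily
large class. Only those three types occur if the first Betti number is at
most one, or if the submanifold is proper. Moreover, tori are the only compact
flat manifolds that can be isometrically immersed with flat normal bundle
in a space form.
\end{abstract}

The basic global question about conformally flat submanifolds is which
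manifolds can occur. For compact hypersurfaces $M^n\to\R^{n+1}$, $n\geq 4$,
the answer is due to do Carmo, Dajczer and Mercuri \cite{cdm} and to Pinkall
\cite{pi}: they are spheres with handles, and conformally they are classical
Schottky manifolds. In codimension $p$, Moore \cite{mo1} showed that $M^n$ has
the homotopy type of a complex without cells of dimension strictly between $p$
and $n-p$. This says nothing once $2p\geq n-1$, and by Nash's theorem no
restriction at all survives in large codimension.

Submanifolds with flat normal bundle are the class in which one may hope to
recover the theory of hypersurfaces in every codimension. At each point such
an immersion $f\colon M^n\to\R^N$ determines distinct normal vectors
$\eta_1,\dots,\eta_k$, its \emph{principal normals}, and a splitting of the
tangent space into orthogonal subspaces $E_1,\dots,E_k$, in such a way that
the shape operator $A_\xi$ acts on $E_i$ as multiplication by $\<\xi,\eta_i\>$.
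The \emph{multiplicity} of $\eta_i$ is $\dim E_i$, and $f$ is \emph{proper}
when $k$ does not depend on the point.

Dajczer, Onti and Vlachos \cite{dov} determined the local structure of the
proper conformally flat submanifolds with flat normal bundle for $n\geq 4$.
They proved that there are local orthogonal principal coordinates, and that
no more than one principal normal can be multiple. They also showed that there
are many local examples. Here we address the global problem. Properness is then
a serious restriction, since it fails for most compact hypersurfaces, and our
main result does not use it.
\vspace{1ex}

Throughout, manifolds are connected and maps are smooth. A conformally flat
manifold $M^n$, $n\geq 3$, has a \emph{developing map}, that is, a conformal
local diffeomorphism from its universal cover into $\Sf^n$. This map is
equivariant for a representation $h$ of $\pi_1(M)$ in the M\"obius group,
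called the \emph{conformal holonomy}. Given a group $\Gamma$, we write
$\Gamma_\omega$ for the intersection of the kernels of all homomorphisms from
$\Gamma$ to torsion-free nilpotent groups. The group is \emph{residually
torsion-free nilpotent} when $\Gamma_\omega$ is trivial. Free groups and free
abelian groups have this property. Groups with torsion, nontrivial perfect
groups and the group of the Klein bottle do not.

\begin{theorem}\po\label{main}
Let $f\colon M^n\to\R^N$, $n\geq 3$, be an isometric immersion of a conformally
flat manifold whose normal bundle is flat. Then the conformal holonomy of $M^n$
and the holonomy of the normal connection are both trivial on
$\pi_1(M)_\omega$. In particular, if the developing map is injective, then
$\pi_1(M)$ is residually torsion-free nilpotent.
\end{theorem}

Since the hypotheses are conformally invariant, the theorem applies to
conformal immersions. It shows that most of the familiar conformally flat
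manifolds are excluded in all codimensions at once. Among these are all
nontrivial spherical space forms, all compact flat manifolds other than tori,
hyperbolic rational homology spheres and hyperbolic knot complements. The
simplest instance is the theorem of Chern and Simons \cite{cs} that the real
projective $3$-space has no conformal immersion in $\R^4$.

By a \emph{Hopf manifold} we mean the quotient of $\R^n\smallsetminus\{0\}$ by
the cyclic group generated by a map $\lambda A$, where $\lambda>1$ and
$A\in O(n)$. It is a bundle over the circle with fiber $\Sf^{n-1}$.

\begin{theorem}\po\label{compact}
Let $f\colon M^n\to\R^N$, $n\geq 3$, be an isometric immersion of a compact
conformally flat manifold whose normal bundle is flat. Then exactly one of the
following alternatives occurs:
\begin{itemize}
\item[(i)] $M^n$ is conformally equivalent to the round sphere, to a Hopf
manifold or to a flat torus.
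\item[(ii)] $\pi_1(M)$ has torsion-free nilpotent quotients of arbitrarily
large nilpotency class.
\end{itemize}
The first one occurs if $b_1(M)\leq 1$ and, more generally, if the cup product
$\Lambda^2H^1(M;\Q)\to H^2(M;\Q)$ is injective. It also occurs if $\pi_1(M)$ is
virtually nilpotent.
\end{theorem}

Thus Kuiper's characterization of the sphere \cite{ku} holds for these
submanifolds with simple connectivity weakened to $b_1(M)=0$. Likewise,
$b_1(M)=1$ characterizes the Hopf manifolds among them. The second alternative
does occur: in Example \ref{sums} we realize every free product of finitely
many copies of $\Z$ and $\Z^n$ as a fundamental group.
\vspace{1ex}

For the submanifolds studied in \cite{dov} the second alternative is
impossible. As a consequence, compactness leaves only three possibilities for
the number of principal normals.

\begin{theorem}\po\label{proper}
Let $f\colon M^n\to\R^N$, $n\geq 4$, be a proper isometric immersion of a
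compact conformally flat manifold, with flat normal bundle and $k$ principal
normals. Then we are in one of these cases:
\begin{itemize}
\item[(i)] $k=1$ and $M^n$ is a round sphere.
\item[(ii)] $k=2$, the multiplicities are $n-1$ and $1$, and $M^n$ is
conformally a Hopf manifold.
\item[(iii)] $k=n$ and $M^n$ is conformally a flat torus.
\end{itemize}
\end{theorem}

The three cases are illustrated by $\Sf^n\subset\R^{n+1}$, by
$\Sf^1\times\Sf^{n-1}\subset\R^{n+2}$ and by a product of circles in $\R^{2n}$.
\vspace{1ex}

Our method also gives information on immersions between space forms, and there
it covers surfaces. Let $\Q_{\tilde c}^N$ be the complete simply connected space
of curvature $\tilde c$. Nikolayevsky \cite{ni} proved that a complete $M_c^n$
with $c<0$ and $c<\tilde c$ must be simply connected if it is isometrically
immersed in $\Q_{\tilde c}^N$ with flat normal bundle; see \cite{dov2} for this
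formulation. The next result requires no relation between the curvatures.

\begin{theorem}\po\label{forms}
Let $f\colon M_c^n\to\Q_{\tilde c}^N$, $n\geq 2$, be an isometric immersion with
flat normal bundle, where $M_c^n$ is complete and of constant curvature $c$.
Then $\pi_1(M)$ is residually torsion-free nilpotent. In particular:
\begin{itemize}
\item[(i)] If $c>0$, then $M_c^n$ is a sphere.
\item[(ii)] If $c=0$, then $\pi_1(M)$ is free abelian, and $M_c^n$ is a torus if
it is compact.
\item[(iii)] If $c<0$ and the volume is finite, then $b_1(M)\geq 2$.
\end{itemize}
\end{theorem}

According to Cartan \cite{ca}, the least dimension of a sphere that contains a
flat $n$-dimensional submanifold is $2n-1$, and in that dimension the normal
bundle is automatically flat. Hence we have the following consequence.

\begin{corollary}\po
Every compact flat $n$-manifold that admits an isometric immersion into
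$\Sf^{2n-1}$ is a torus.
\end{corollary}

For $n=2$ this is the known fact that $\Sf^3$ contains no flat Klein bottle. On
the other hand, Tompkins \cite{to} found a flat Klein bottle in $\R^4$, so the
assumption on the normal bundle in Theorem \ref{forms} cannot be omitted.
\vspace{1ex}

The proofs rest on a family of flat connections that depends polynomially on a
parameter. The family itself is not new. It is a form of the spectral
deformation studied by Ferus and Pedit \cite{fp} for space forms, by
Hertrich-Jeromin \cite{hj} for conformally flat hypersurfaces, and by Donaldson
and Terng \cite{nt} and Burstall and Calderbank \cite{bc} in higher codimension.
We write it in a way that is global and makes no reference to principal
normals. It then joins the conformal holonomy to the trivial representation,
and we expand it in a power series at the trivial end. Triviality of the
holonomy at one value of the parameter is a familiar closing condition for tori
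\cite{hi}, and the use of power series to detect nilpotent quotients goes back
to Magnus \cite{ma}. To our knowledge, the conclusions drawn here from these
ideas are new.

Two questions are left open. We do not determine which groups occur in the
second alternative of Theorem \ref{compact}; in particular, we do not know
whether some compact hyperbolic manifold occurs. Moreover, the method gives
nothing for simply connected manifolds. Thus it does not decide the problem,
posed in \cite{br} and \cite{dov2}, of whether $\Hy^n$ itself has an isometric
immersion with flat normal bundle into some Euclidean space.

\section{Preliminaries}

This section fixes the geometric notation and collects the facts on groups
that we need. General references for the former are \cite{dt} and \cite{dov}.
\vspace{2ex}

Let $\V^{m+1}$ be one half of the light cone of the Lorentzian space
$\Lo^{m+2}$. Its rays form the conformal sphere $\Sf^m$, and the linear
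isometries that preserve $\V^{m+1}$ form the M\"obius group. An isometric
immersion into $\V^{m+1}$ projects to a conformal immersion into $\Sf^m$.
If $w\in\Lo^{m+2}$ satisfies $\<w,w\>=-c$, then
\be\label{model}
\{v\in\V^{m+1}:\<v,w\>=1\}
\ee
is isometric to $\Q_c^m$ whenever it is not empty.

We write $(X\wedge Y)Z=\<Y,Z\>X-\<X,Z\>Y$. If $M^n$ is conformally flat and
$n\geq 3$, then its Schouten tensor
$$
L=\frac{1}{n-2}\left(\mbox{Ric}-\frac{\mbox{scal}}{2(n-1)}I\right),
$$
regarded as a symmetric endomorphism, satisfies
\be\label{weyl}
R(X,Y)=LX\wedge Y+X\wedge LY
\ee
and
\be\label{cotton}
(\n_XL)Y=(\n_YL)X.
\ee
If $M^2$ has constant curvature $c$, we set $L=(c/2)I$, and both equations
remain valid.

Let $f\colon M^n\to\Q_{\tilde c}^N$ be an isometric immersion with second
fundamental form $\a$ and flat normal bundle $N_fM$. Its shape operators commute
by the Ricci equation. The Gauss equation reads
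\be\label{gauss}
R(X,Y)Z=\tilde c\,(X\wedge Y)Z+A_{\a(Y,Z)}X-A_{\a(X,Z)}Y.
\ee
Taking traces shows that the Ricci tensor is a polynomial in the shape
operators. Therefore
\be\label{commute}
LA_\xi=A_\xi L\;\;\mbox{for all}\;\;\xi\in N_fM.
\ee

Given a finite dimensional real vector space $W$, let $G_j(W)$, $j\geq 1$, be
the group of formal power series
$$
I+t^jC_j+t^{j+1}C_{j+1}+\cdots
$$
with coefficients in $\mbox{End}(W)$, and put $G(W)=G_1(W)$.

\begin{lemma}\po\label{series}
Any homomorphism from a group $\Gamma$ to $G(W)$ is trivial on $\Gamma_\omega$.
Moreover, every virtually abelian subgroup of $G(W)$ is abelian and
torsion-free.
\end{lemma}

\proof We have $[G_i,G_j]\subset G_{i+j}$, and the leading coefficient embeds
$G_j/G_{j+1}$ in the additive group of $\mbox{End}(W)$. Hence each $G/G_j$ is
nilpotent and torsion-free. The first claim follows because the $G_j$ intersect
trivially.

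The formal logarithm is injective on $G$ and satisfies $\log x^r=r\log x$. Thus
$x^r=y^r$ with $r\geq 1$ implies $x=y$, and in particular $G$ is torsion-free.
If $x,y$ lie in a virtually abelian subgroup, then $x^r$ and $y^r$ commute for
some $r\geq 1$. From $(y^rxy^{-r})^r=x^r$ we see that $x$ commutes with $y^r$.
Then $(xyx^{-1})^r=y^r$, and so $x$ commutes with $y$.\qed

\begin{lemma}\po\label{cup}
Let $M$ be a manifold with finitely generated fundamental group $\pi$. If the
cup product $\Lambda^2H^1(M;\Q)\to H^2(M;\Q)$ is injective, then all
torsion-free nilpotent quotients of $\pi$ are abelian. The hypothesis is
satisfied when $b_1(M)\leq 1$.
\end{lemma}

\proof We use Stallings' theorem \cite{st}: a homomorphism
$\pi\to\pi'$ that is bijective on $H_1(\,\cdot\,;\Q)$ and surjective on
$H_2(\,\cdot\,;\Q)$ induces injections $\pi/\pi_j\to\pi'/\pi'_j$ for all $j$,
where $\pi_j$ denotes the rational lower central series.

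Apply it to the projection of $\pi$ onto its abelianization modulo torsion,
$\pi'=\Z^b$. The composition
$$
\Lambda^2H^1(M;\Q)=H^2(\Z^b;\Q)\to H^2(\pi;\Q)\to H^2(M;\Q)
$$
is the cup product. Hence the first arrow is injective, and by duality the
projection is surjective on $H_2$. So all the groups $\pi/\pi_j$ are abelian,
and any torsion-free nilpotent quotient of $\pi$ is a quotient of one of
them.\qed

\section{Proof of Theorem \ref{main}}

In this section $f\colon M^n\to\Q_{\tilde c}^N$ is an isometric immersion with
flat normal bundle, and $M^n$ is either conformally flat with $n\geq 3$ or a
surface of constant curvature. Consider the vector bundle
$$
E=\R\zeta\oplus TM\oplus N_fM\oplus\R\zeta^*.
$$
We give it the Lorentzian metric for which $\zeta$ and $\zeta^*$ are null
sections orthogonal to $TM\oplus N_fM$ and $\<\zeta,\zeta^*\>=1$. For
$\mu\in\R$ set
$$
S=S_\mu=(1-\mu^2)L+\mu^2\frac{\tilde c}{2}I,
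$$
and define a connection $D=D^\mu$ on $E$ by
\begin{align*}
D_X\zeta&=X,\\
D_XY&=\n_XY+\mu\,\a(X,Y)-\<SX,Y\>\zeta-\<X,Y\>\zeta^*,\\
D_X\xi&=-\mu A_\xi X+\nap_X\xi,\\
D_X\zeta^*&=SX,
\end{align*}
where $X,Y$ are tangent and $\xi$ is normal. It is clearly compatible with the
metric.

\begin{lemma}\po\label{flat}
The connection $D^\mu$ is flat for every $\mu\in\R$.
\end{lemma}

\proof Let $R^D$ be its curvature. Since $\a$ and $S$ are symmetric,
$$
R^D(X,Y)\zeta=D_XY-D_YX-[X,Y]=0.
$$
The symmetry of $S$ also gives
$$
R^D(X,Y)\zeta^*=(\n_XS)Y-(\n_YS)X+\mu\big(\a(X,SY)-\a(Y,SX)\big),
$$
which vanishes by \eqref{cotton} and \eqref{commute}. Being skew-symmetric,
$R^D(X,Y)$ then preserves $TM\oplus N_fM$, and three of its blocks remain to be
examined.

The tangent component of $R^D(X,Y)Z$ is
$$
R(X,Y)Z-\mu^2\big(A_{\a(Y,Z)}X-A_{\a(X,Z)}Y\big)-(SX\wedge Y+X\wedge SY)Z.
$$
By \eqref{gauss} this equals
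$$
\big((1-\mu^2)R(X,Y)+\mu^2\tilde c\,X\wedge Y-SX\wedge Y-X\wedge SY\big)Z,
$$
which is zero by \eqref{weyl} and the definition of $S$. The normal component
of $R^D(X,Y)Z$ is
$$
\mu\big((\nap_X\a)(Y,Z)-(\nap_Y\a)(X,Z)\big),
$$
and it vanishes by the Codazzi equation. Finally, the normal component of
$R^D(X,Y)\xi$ is
$$
R^\perp(X,Y)\xi-\mu^2\big(\a(X,A_\xi Y)-\a(Y,A_\xi X)\big).
$$
Both terms are zero, because the normal bundle is flat and the shape operators
commute.\vspace{1ex}\qed

Fix $x_0\in M^n$, let $W=E_{x_0}$, and denote by
$$
\rho_\mu\colon\pi_1(M,x_0)\to O(W)
$$
the holonomy representation of $D^\mu$. We identify it for two values of the
parameter.

\begin{lemma}\po\label{one}
The representation $\rho_1$ is trivial.
\end{lemma}

\proof Realize $\Q_{\tilde c}^N$ inside $\Lo^{N+2}$ as in \eqref{model}, so
that $f$ becomes a map $F\colon M^n\to\V^{N+1}$ with $\<F,w\>=1$. The vector
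$$
F^*=w+\frac{\tilde c}{2}F
$$
is null, and $\<F,F^*\>=1$. Together with $F$ it spans the normal space of
$\Q_{\tilde c}^N$ in $\Lo^{N+2}$. Hence there is an isometry of $E$ onto the
trivial bundle $M\times\Lo^{N+2}$ that takes $\zeta$ to $F$, takes $\zeta^*$ to
$F^*$, and is the natural inclusion on $TM\oplus N_fM$.

Under this isometry the trivial connection satisfies
$$
d\zeta(X)=X\;\;\;\mbox{and}\;\;\;d\zeta^*(X)=\frac{\tilde c}{2}X=S_1X.
$$
These equations determine the components along $\zeta$ and $\zeta^*$ of the
derivatives of tangent and normal vector fields. Their remaining components are
given by the Gauss and Weingarten formulas for $f$. Thus the trivial connection
corresponds to $D^1$.\qed

\begin{lemma}\po\label{zero}
We have $\rho_0=h\oplus h^\perp$, where $h^\perp$ is the holonomy of the normal
connection and $h$ is the conformal holonomy of $M^n$. If $M^n$ is complete and
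has constant curvature, then $h$ is injective.
\end{lemma}

\proof For $\mu=0$ the bundles
$$
\T=\R\zeta\oplus TM\oplus\R\zeta^*\;\;\;\mbox{and}\;\;\;N_fM
$$
are parallel, and $D^0$ restricts to $\nap$ on the second one. Let $h$ be the
holonomy of the first one. Over the universal cover $\tilde M$, parallel
transport identifies each fiber of $\T$ with $\T_{x_0}\cong\Lo^{n+2}$. In this
way $\zeta$ becomes a map $\delta\colon\tilde M\to\V^{n+1}$, which is equivariant
with respect to $h$. Since $D^0_X\zeta=X$, the map $\delta$ is an isometric
immersion. Its projection to $\Sf^n$ is therefore a developing map, and $h$ is
the conformal holonomy. For surfaces we take this as the definition of $h$.

If $M^n$ has constant curvature $c$, then $L=(c/2)I$ and the section
$w=\zeta^*-(c/2)\zeta$ is parallel. It satisfies $\<w,w\>=-c$ and
$\<\zeta,w\>=1$, and so $\delta$ is a local isometry into the model
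\eqref{model} of $\Q_c^n$. When $M^n$ is complete, $\delta$ is a covering map of
a simply connected manifold. Thus $\delta$ is injective, and then so is $h$.
\vspace{1ex}\qed

The three lemmas combine to give the following.

\begin{proposition}\po\label{key}
There is a homomorphism $\rho\colon\pi_1(M,x_0)\to G(W)$ such that
$$
\ker\rho\subset\ker h\cap\ker h^\perp.
$$
\end{proposition}

\proof Represent $\gamma\in\pi_1(M,x_0)$ by a smooth loop, and trivialize $E$
along its parameter interval independently of $\mu$. Parallel transport for
$D^\mu$ is the solution of a linear system
$$
y'=\big(B_0(s)+\mu B_1(s)+\mu^2B_2(s)\big)y.
$$
The Picard iterates are polynomials in $\mu$, and they converge uniformly when
$\mu$ ranges over a bounded set of complex numbers. Hence
$\mu\mapsto\rho_\mu(\gamma)$ is the restriction to $\R$ of an entire function.
Let $\rho(\gamma)$ be the Taylor series of $t\mapsto\rho_{1+t}(\gamma)$ at
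$t=0$. By Lemma \ref{one} it belongs to $G(W)$. By Lemma \ref{flat} it depends
only on $\gamma$, and $\rho$ is a homomorphism because every $\rho_\mu$ is one.

If $\rho(\gamma)=I$, then the entire function is constant. In particular
$\rho_0(\gamma)=I$, and Lemma \ref{zero} completes the proof.\vspace{1ex}\qed

\noindent\emph{Proof of Theorem \ref{main}:} By Lemma \ref{series} and
Proposition \ref{key},
\be\label{chain}
\pi_1(M)_\omega\subset\ker\rho\subset\ker h\cap\ker h^\perp.
\ee
If the developing map is injective, then a deck transformation in $\ker h$ is
the identity. Hence $\pi_1(M)_\omega$ is trivial.\qed

\begin{remark}\po{\em Since $\Sf^N$ was allowed as ambient space, Theorem
\ref{main} also holds for immersions into any simply connected conformally flat
manifold: one composes with the developing map of the latter. The theorem has no
analogue for arbitrary surfaces, as an immersed projective plane in $\R^3$
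shows. What fails there is the existence of a tensor $L$ satisfying
\eqref{weyl}, \eqref{cotton} and \eqref{commute}.}
\end{remark}

\section{Proof of Theorem \ref{compact}}

We use the following classification, due to Goldman \cite{go}.

\begin{proposition}\po\label{goldman}
Let $M^n$, $n\geq 3$, be a compact conformally flat manifold whose conformal
holonomy group is virtually nilpotent. Then some finite cover of $M^n$ is
conformally equivalent to the round sphere, to a Hopf manifold or to a flat
torus.
\end{proposition}

For our submanifolds there is no need to pass to a cover.

\begin{lemma}\po\label{nocover}
Under the assumptions of Theorem \ref{compact}, suppose that $h(\pi_1(M))$ is
virtually nilpotent. Then alternative $(i)$ occurs.
\end{lemma}

\proof By Proposition \ref{goldman}, the group $\pi=\pi_1(M)$ is virtually
abelian, and the universal cover of $M^n$ is conformally equivalent to $\Sf^n$,
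to $\R^n\smallsetminus\{0\}$ or to $\R^n$. In each case the developing map is
injective. Thus $h$ is injective, and $\pi$ embeds in $G(W)$ by Proposition
\ref{key}. Lemma~\ref{series} now shows that $\pi$ is abelian and torsion-free.
By Liouville's theorem it acts on the universal cover by M\"obius
transformations.

In the first case $\pi$ is finite, hence trivial, and $M^n$ is conformally
$\Sf^n$.

In the second case $\pi$ is infinite cyclic, and a generator $\gamma$ preserves
the set $\{0,\infty\}$. Hence $|\gamma x|$ is a constant multiple of either
$|x|$ or $1/|x|$. As the action is properly discontinuous, $\gamma$ cannot
preserve a sphere centered at the origin. It follows that $\gamma=\lambda A$
with $A\in O(n)$ and $0<\lambda\neq 1$, so that $M^n$ is a Hopf manifold.

In the third case $\pi$ acts freely by similarities, hence by isometries, and it
contains a lattice of translations of rank $n$. An isometry that commutes with
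such a lattice is itself a translation. Thus $M^n$ is conformally a flat
torus.\vspace{1ex}\qed

\noindent\emph{Proof of Theorem \ref{compact}:} The alternatives exclude each
other, since in $(i)$ the group $\pi=\pi_1(M)$ is abelian. Suppose that $(ii)$
fails, so that every torsion-free nilpotent quotient of $\pi$ has class at most
some integer $s$. Then all commutators of length $s+1$ lie in $\pi_\omega$. By
\eqref{chain} the group $h(\pi)$ is nilpotent, and Lemma \ref{nocover} gives
$(i)$.

If the cup product is injective, then $(ii)$ fails by Lemma \ref{cup}. If $\pi$
is virtually nilpotent, then so is $h(\pi)$, and Lemma \ref{nocover} applies
directly.\qed

\begin{example}\po\label{sums}{\em
Call a compact conformally flat submanifold with flat normal bundle a
\emph{block} if it contains an open piece of an affine $n$-plane. A product of
$n$ closed plane curves, each containing a straight segment, is a block with
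fundamental group $\Z^n$. A rotation hypersurface diffeomorphic to $\Sf^n$ with
a flat cap is a simply connected block.

Place two blocks in a common $\R^N$ so that they contain, respectively, the
discs $B\times\{0\}$ and $B\times\{1\}$ of $\R^n\times\R\subset\R^N$. Remove a
smaller concentric disc from each one. Then join the boundaries by a rotation
hypersurface of $\R^n\times\R$ that continues the two flat annuli smoothly. The
metric of a rotation hypersurface has the form $ds^2+r(s)^2g_{\Sf^{n-1}}$, which
is conformally flat, and its normal bundle in $\R^N$ is flat. So the result is
an immersed block, diffeomorphic to the connected sum.

Each further neck between the same two flat pieces adds a free factor $\Z$ to
the fundamental group. By iteration, any free product of finitely many copies
of $\Z$ and $\Z^n$ is the fundamental group of a compact conformally flat
$n$-dimensional submanifold with flat normal bundle. If there are at least two
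factors, we are in alternative $(ii)$.}
\end{example}

\section{Proof of Theorem \ref{proper}}

We are going to show that $\pi_1(M)$ is virtually nilpotent, and to determine
the homotopy type of the universal cover. For both purposes we may replace
$M^n$ by a finite cover. Thus we assume that $\eta_1,\dots,\eta_k$ are globally
defined smooth normal fields, and that each $E_i$ of rank one is spanned by a
global unit vector field $X_i$, with dual one-form $\theta_i$.

By Theorem 1 of \cite{dov}, at most one $E_i$ has rank larger than one, and
each point has a neighborhood with orthogonal coordinates $(u_1,\dots,u_n)$
whose coordinate fields diagonalize $\a$. We call a \emph{box} a cube in such
coordinates. Every coordinate field is tangent to one of the $E_i$. In
particular, the distributions $E_i$ and $E_i^\perp$ are integrable.

By \eqref{gauss} the Ricci tensor is a multiple of the identity on each $E_i$.
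Hence $L|_{E_i}=\ell_iI$ for some smooth function $\ell_i$. Comparing
\eqref{weyl} with \eqref{gauss} gives
\be\label{products}
\<\eta_i,\eta_j\>=\ell_i+\ell_j\;\;\mbox{if}\;\;i\neq j,
\ee
and also $\|\eta_i\|^2=2\ell_i$ if $\dim E_i\geq 2$. Therefore the functions
$$
\sigma_i=\|\eta_i\|^2-2\ell_i
$$
satisfy
\be\label{sum}
\sigma_i+\sigma_j=\|\eta_i-\eta_j\|^2>0\;\;\mbox{if}\;\;i\neq j,
\ee
and $\sigma_i$ vanishes identically if $\eta_i$ is multiple.

\begin{lemma}\po\label{transverse}
Assume that $E_i$ has rank one, and write $\theta_i=v\,du$ in a box, where $u$
is one of the coordinates. Then $\sigma_iv^2$ is a function of $u$ alone.
\end{lemma}

\proof Take $Y\in E_j$ with $j\neq i$. Since the coordinates are orthogonal,
$$
a:=\<\n_{X_i}X_i,Y\>=-Y(\log|v|).
$$
The Codazzi equation for $\a$ and equation \eqref{cotton} yield, respectively,
$$
\nap_Y\eta_i=a(\eta_i-\eta_j)\;\;\;\mbox{and}\;\;\;Y(\ell_i)=a(\ell_i-\ell_j).
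$$
Using \eqref{products}, we obtain
$$
Y(\sigma_i)=2a\big(\|\eta_i\|^2-\<\eta_i,\eta_j\>-\ell_i+\ell_j\big)=2a\sigma_i.
$$
Hence $Y(\sigma_iv^2)=0$.\vspace{1ex}\qed

Consider the closed sets $Z_i=\{\sigma_i\leq 0\}$, which are pairwise disjoint
by \eqref{sum}. If $E_i$ has rank one, then Lemma \ref{transverse} shows that
$Z_i$ is a union of leaves of $E_i^\perp$. It also shows that
$$
\omega_i=\sqrt{\sigma_i}\,\theta_i
$$
is a closed form on the complement of $Z_i$.

\begin{lemma}\po\label{onlyone}
At most one of the sets $Z_i$ is not empty.
\end{lemma}

\proof If $\eta_i$ is multiple, then $Z_i=M^n$ and there is nothing to prove.
So assume that all the $E_i$ have rank one and that, say, $Z_1$ is not empty.
Any other $Z_i$ is a union of integral curves of $X_1$. Thus it suffices to
prove that every integral curve of $X_1$ meets $Z_1$.

Given $x\notin Z_1$, follow the integral curve of $X_1$ from $x$ forward until
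it first reaches $Z_1$, or forever if it never does. Let $T(x)\in(0,\infty]$ be
the integral of $\omega_1$ along this arc. The function $T$ is lower
semicontinuous.

Suppose that the curve never reaches $Z_1$. Since $Z_1$ is a union of leaves
transverse to $X_1$, the points that reach $Z_1$ in a time of absolute value
less than one form a neighborhood of $Z_1$. From time one on, the curve avoids
this neighborhood. By compactness, $\sigma_1$ then has a positive lower bound
along the curve, and so $T(x)=\infty$.

Suppose now that the curve does reach $Z_1$. Then $T(x)<\infty$, and the arc is
covered by finitely many boxes. The integral curves that start near $x$ in the
same leaf of $E_1^\perp$ cross the same slices of these boxes. By Lemma
\ref{transverse}, they first reach $Z_1$ at the same slice and give the same
integral. Hence $T$ is constant near $x$ along its leaf.

It follows that on any leaf outside $Z_1$ the set where $T$ takes a given finite
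value is open. It is also closed. In fact, at a limit point $T$ is finite by
semicontinuity, and thus it is locally constant. So $T$ is constant on each such
leaf, and the same holds with $-X_1$ in place of $X_1$.

We conclude that the set of points whose integral curves meet $Z_1$ is a union
of leaves of $E_1^\perp$. It is also a union of integral curves of $X_1$. Hence
it contains every box that it meets, and so it is open and closed. Since it is
not empty, it is all of $M^n$.\vspace{1ex}\qed

The last step uses commuting principal vector fields, as in the arguments of
Moore \cite{mo0} and Nikolayevsky \cite{ni} for space forms.
\vspace{1ex}

\noindent\emph{Proof of Theorem \ref{proper}:} If $k=1$, then $f$ is umbilical
and we have $(i)$. Let $k\geq 2$. By Lemma \ref{onlyone} we may number the
principal normals so that $\sigma_j>0$ on $M^n$ for all $j\geq 2$. These
$\eta_j$ have multiplicity one, and so $E_1$ has rank $m=n-k+1$. Set
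$$
Y_j=X_j/\sqrt{\sigma_j},\;\;2\leq j\leq k.
$$
By Lemma \ref{transverse}, in any box $Y_j$ is a coordinate field multiplied by
a function of the corresponding coordinate. Thus the $Y_j$ commute. They are
complete since $M^n$ is compact, and so they generate an action $\phi$ of
$\R^{k-1}$ on the universal cover $\tilde M$.

The closed forms $\omega_2,\dots,\omega_k$ integrate to a submersion
$U\colon\tilde M\to\R^{k-1}$ that satisfies $U(\phi_t(x))=U(x)+t$. Setting
$\Sigma=U^{-1}(0)$, we get the diffeomorphism
$$
\Sigma\times\R^{k-1}\to\tilde M,\;\;\;(x,t)\mapsto\phi_t(x).
$$
Hence $\Sigma$ is connected and simply connected. It is a leaf of $E_1$, and it
is complete because it is closed in $\tilde M$.

If $m=1$, then $\Sigma$ is diffeomorphic to $\R$. If $m\geq 2$, then $f$ maps
$\Sigma$ by a local isometry into a round $m$-sphere or an affine $m$-plane;
see \cite{dt}. By completeness this is a covering map. The image of $f$ is
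bounded, and therefore $\Sigma$ is a sphere $\Sf^m$.

The periods of the forms $\omega_j$ define a homomorphism
$\pi_1(M)\to\R^{k-1}$. Its kernel $C$ acts freely and properly discontinuously
on $\Sigma$, and so $C$ is finite or infinite cyclic. In both cases $C$ has
finitely many automorphisms. Hence its centralizer $P$ has finite index in
$\pi_1(M)$. Since $[P,P]\subset P\cap C$ is central in $P$, the group $P$ is
nilpotent.

We now return to the original manifold. Its fundamental group is virtually
nilpotent, so by Theorem \ref{compact} it is conformally a sphere, a Hopf
manifold or a flat torus. The universal covers of these have the homotopy types
of $\Sf^n$, of $\Sf^{n-1}$ and of a point. On the other hand, $\tilde M$ has the
homotopy type of $\Sigma$, whose dimension is $m\leq n-1$. Thus either $m=n-1$
and we have $(ii)$, or $m=1$ and we have $(iii)$.\qed

\section{Proof of Theorem \ref{forms}}

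The results of Section 2 apply to $f$ for all $n\geq 2$. By Lemma \ref{zero} the
representation $h$ is injective. Hence $\pi_1(M)$ embeds in $G(W)$ by
Proposition~\ref{key}, and it is residually torsion-free nilpotent by Lemma
\ref{series}.

If $c>0$, then $\pi_1(M)$ is finite and torsion-free, which proves $(i)$.

If $c=0$, then $\pi_1(M)$ is finitely generated and virtually abelian by
Bieberbach's theorem. Thus it is free abelian by Lemma \ref{series}. When
$M_c^n$ is compact, the deck group contains a lattice of translations of rank
$n$ and commutes with it. So it consists of translations, and $(ii)$ follows.

If $c<0$ and the volume is finite, then $\pi_1(M)$ is finitely generated and not
abelian. A nontrivial commutator survives in some torsion-free nilpotent
quotient, which is then not abelian. By Lemma \ref{cup} we must have
$b_1(M)\geq 2$, and this proves $(iii)$.\qed

\end{document}
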